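# A short proof of the rigidity of minimal Lagrangian diffeomorphisms between spherical cone surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Emam and Seppi proved that every minimal Lagrangian diffeomorphism between closed spherical cone surfaces is an isometry. We give a short elementary proof, for arbitrary cone angles and assuming only continuity at the cone points. One explicit barrier function replaces their analysis of the conformal type of the punctures. The same argument shows that every diffeomorphism with minimal graph between such surfaces is conformal.

## 1. Introduction

A *closed spherical cone surface* $(\Sigma,P,g)$ consists of a closed surface $\Sigma$, a finite set $P\subset\Sigma$, and a smooth metric $g$ of curvature $1$ on $\Sigma\setminus P$ which, near each $p\in P$, has the standard form
$$g=\frac{4a^2|z|^{2a-2}}{(1+|z|^{2a})^2}\,|dz|^2=dr^2+a^2\sin^2 r\,d\theta^2 .$$
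Here $2\pi a>0$ is the cone angle at $p$, $\theta=\arg z$, and $r=2\arctan|z|^a$ is the distance to $p$; see [ES, §2.1]. Away from $p$, this model is locally the unit sphere with $\cos r$ as its height function. Hence
$$|dr|_g=1,\qquad \operatorname{Hess}_g(\cos r)=-(\cos r)\,g. \tag{1}$$

Let $\varphi:\Sigma_1\setminus P_1\to\Sigma_2\setminus P_2$ be a diffeomorphism between the regular parts of two such surfaces, and assume that it extends to a homeomorphism $\Sigma_1\to\Sigma_2$. Write $\varphi^*g_2=g_1(b\,\cdot,b\,\cdot)$, where $b$ is $g_1$-self-adjoint and positive definite. As in [ES, §2.2], $\varphi$ is called *minimal Lagrangian* if
$$\det b=1\qquad\text{and}\qquad d^{\nabla}b=0 .$$
Here $\nabla$ is the Levi-Civita connection of $g_1$, and $d^\nabla b(X,Y)=\nabla_X(bY)-\nabla_Y(bX)-b[X,Y]$. No bound on $b$ near $P_1$ is assumed.

**Theorem 1** (El Emam–Seppi [ES, Theorem 1.1]). *Every minimal Lagrangian diffeomorphism between closed spherical cone surfaces is an isometry.*

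### Previous work

To my knowledge, the only proof in the literature is that of [ES]. It applies the maximum principle to a negative function that is subharmonic for an auxiliary metric. Its main difficulty is to show that this metric is conformally a punctured disc near each cone point.

That step [ES, §4.1] writes $b$ in terms of a potential on the universal cover and builds two equivariant immersions into $\mathbb R^3$. It controls their holonomy and their limits at the puncture, and projects one of them to obtain a bi-Lipschitz flat metric. It then uses the uniformization of annuli, Schwarz reflection, and the quasiconformal invariance of conformal type.

### What is new

We remove that entire step. Let $r_1$ be the distance to a cone point $p$, and let $r_2$ be the distance to $\varphi(p)$, pulled back by $\varphi$. The function
$$\log w+2w,\qquad w=2-\cos r_1-\cos r_2,$$
tends to $-\infty$ at $p$. By (1) and the Cauchy–Schwarz inequality, it is subharmonic wherever we need it to be, however large $b$ is. This is enough for the maximum principle.

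The resulting proof, in §2, uses only local formulas of surface geometry and the second derivative test. It uses no complex analysis, covering spaces or immersions, and no lemma from [ES].

The method also gives a stronger statement, which I have not found in the literature. It is proved in §3.

**Theorem 2.** *Let $\varphi$ be a diffeomorphism between the regular parts of two closed spherical cone surfaces that extends to a homeomorphism. If the graph of $\varphi$ is minimal for $g_1\oplus g_2$, then $\varphi$ is conformal.*

Here $\varphi$ need not preserve area. By contrast, Toulisse [T] showed that any two hyperbolic cone metrics on a marked closed surface, with angles less than $\pi$, are related by a diffeomorphism with minimal graph.

### Sources of the ideas

The coordinates in Step 1 below are the classical curvature-line coordinates that reduce surfaces of curvature $1$ to the sinh-Gordon equation (see [E]). Examining an extremum of a principal curvature goes back to Hilbert's proof of Liebmann's theorem. Our function $-u$ is the function $\chi$ of [ES], where it is also perturbed by a logarithm, namely that of a conformal coordinate at the puncture.

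The barrier is modelled on the classical fact that the logarithm of the distance to a point is subharmonic on a Euclidean minimal surface [BR]. For a related use of such logarithms in conformal type problems, see [FL]. Everything we need from these ideas is proved below.

## 2. Proof of Theorem 1

We use two textbook formulas for the curvature and the Levi-Civita connection of a metric $g=A^2dx^2+B^2dy^2$:
$$K_g=-\frac1{AB}\left[\Big(\frac{B_x}{A}\Big)_x+\Big(\frac{A_y}{B}\Big)_y\right], \tag{2}$$
$$\nabla^g_{\partial_x}\partial_x+\nabla^g_{\partial_y}\partial_y=\frac{(A^2-B^2)_x}{2A^2}\,\partial_x-\frac{(A^2-B^2)_y}{2B^2}\,\partial_y .$$
Write $\Delta_0=\partial_x^2+\partial_y^2$. The second formula shows that, for every smooth function $f$,
$$\Delta_0f=\operatorname{Hess}_gf(\partial_x,\partial_x)+\operatorname{Hess}_gf(\partial_y,\partial_y)\qquad\text{if }A^2-B^2\text{ is constant.} \tag{3}$$

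We work on $S=\Sigma_1\setminus P_1$ and write $g_2$ for $\varphi^*g_2$. Let $h=g_1(b\,\cdot,\cdot)$. This is a smooth metric on all of $S$, and we denote its Laplacian by $\Delta_h=\operatorname{div}_h\operatorname{grad}_h$.

Let $\lambda\ge1$ and $1/\lambda$ be the eigenvalues of $b$. The function $\lambda$ is continuous on $S$ and smooth on the open set
$$\Omega=\{\lambda>1\}.$$
We must show that $\Omega$ is empty. On $\Omega$, define $u>0$ by $\coth u=\lambda$, and put $s=\sinh u$ and $c=\cosh u$.

### Step 1. We have $\Delta_hu=-1$ on $\Omega$.

Near a point of $\Omega$, choose a smooth $g_1$-orthonormal frame with $be_1=(c/s)e_1$ and $be_2=(s/c)e_2$. Let $\eta$ be its connection form, so that $\nabla e_1=\eta\otimes e_2$ and $\nabla e_2=-\eta\otimes e_1$. For a tensor $T=\tau_1\otimes e_1+\tau_2\otimes e_2$, the equation $d^\nabla T=0$ reads
$$d\tau_1=\eta\wedge\tau_2,\qquad d\tau_2=-\eta\wedge\tau_1 .$$

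Write the dual coframe as $(s\alpha,c\beta)$, which defines 1-forms $\alpha$ and $\beta$. The identity tensor has components $(s\alpha,c\beta)$, and $b$ has components $(c\alpha,s\beta)$. Both satisfy $d^\nabla T=0$, the first because $\nabla$ is torsion-free. Thus
$$
\begin{aligned}
d(s\alpha)&=c\,\eta\wedge\beta, &\qquad d(c\beta)&=-s\,\eta\wedge\alpha,\\
d(c\alpha)&=s\,\eta\wedge\beta, &\qquad d(s\beta)&=-c\,\eta\wedge\alpha .
\end{aligned}
$$
Since $c^2-s^2=1$ and $c\,dc=s\,ds$, we get
$$d\alpha=c\,d(c\alpha)-s\,d(s\alpha)=0,\qquad d\beta=c\,d(c\beta)-s\,d(s\beta)=0 .$$
So $\alpha=dx$ and $\beta=dy$ for some local coordinates $(x,y)$. In these coordinates
$$g_1=s^2dx^2+c^2dy^2,\qquad g_2=c^2dx^2+s^2dy^2,\qquad h=sc\,(dx^2+dy^2). \tag{4}$$
In particular $\Delta_h=(sc)^{-1}\Delta_0$. Formula (2) for $g_1$ now gives $1=-(sc)^{-1}\Delta_0u=-\Delta_hu$.

### Step 2. A barrier at each cone point.

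Fix $p\in P_1$, so that $\varphi(p)\in P_2$. Let $r_1$ be the distance to $p$, and let $r_2$ be the distance to $\varphi(p)$ composed with $\varphi$. Put
$$w=(1-\cos r_1)+(1-\cos r_2).$$
Since $\varphi$ is continuous at $p$, we have $w\to0$ at $p$. Moreover, $p$ has a punctured neighbourhood $U$ on which $0<w<\frac12$ and each $r_i$ is smooth and satisfies (1) for $g_i$. We claim that
$$\Delta_h(\log w+2w)\ge0\quad\text{on }U\cap\Omega. \tag{5}$$

Work near a point of $U\cap\Omega$ in the coordinates (4). We use only the following consequence of (4):

> $(*)$ Each of $g_1,g_2$ has the form $A^2dx^2+B^2dy^2$ with $A^2-B^2$ constant, and $g_1+g_2=m\,(dx^2+dy^2)$ for some function $m>0$.

By (3), (1) and the inequality $\cos r_i\ge1-w$,
$$\Delta_0w=\sum_{i=1}^2\cos r_i\,\big[g_i(\partial_x,\partial_x)+g_i(\partial_y,\partial_y)\big]\ \ge\ 2m(1-w).$$
For every tangent vector $X$, the Cauchy–Schwarz inequality, $|dr_i|_{g_i}=1$ and $\sin^2r_i\le2(1-\cos r_i)$ give
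$$dw(X)^2\le(\sin^2r_1+\sin^2r_2)\big(dr_1(X)^2+dr_2(X)^2\big)\le2w\,(g_1+g_2)(X,X).$$
In other words, $w_x^2+w_y^2\le2mw$. Therefore
$$\Delta_0\log w=\frac{\Delta_0w}{w}-\frac{w_x^2+w_y^2}{w^2}\ \ge\ \frac{2m(1-w)}{w}-\frac{2m}{w}=-2m .$$
Hence $\Delta_0(\log w+2w)\ge2m(1-2w)\ge0$. Since $\Delta_h=(sc)^{-1}\Delta_0$, this proves (5).

### Step 3. The second derivative test.

Using cutoff functions, choose $\psi\in C^\infty(S)$ that equals $\log w+2w$ on a smaller open punctured neighbourhood of each cone point. The complement of these neighbourhoods in $S$ is compact, so $\Delta_h\psi$ is bounded there. Together with (5), this gives a constant $C>0$ such that $\Delta_h\psi\ge-C$ on $\Omega$. By Step 1, the function
$$F=u-\frac{\psi}{2C}$$
satisfies $\Delta_hF\le-\frac12$ on $\Omega$. So $F$ has no minimum point in $\Omega$.

On the other hand, $F\to+\infty$ at every boundary point $q$ of $\Omega$ in the compact surface $\Sigma_1$:

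- If $q\in P_1$, then $\psi\to-\infty$ while $u>0$.
- If $q\in S$, then $\lambda(q)=1$, so $u\to+\infty$ while $\psi$ stays bounded.

Thus the sublevel sets of $F$ are compact, and $F$ attains a minimum unless $\Omega$ is empty. So $\Omega$ is empty, $b$ is the identity, and $\varphi^*g_2=g_1$. $\qquad\blacksquare$

## 3. Proof of Theorem 2

Only the construction of the coordinates changes. We use two standard facts about harmonic maps (see [EL]).

1. An isometric immersion is minimal if and only if it is harmonic.
2. If $f$ is a harmonic map from a surface to a Riemannian manifold $(N,g)$, then $(f^*g)(\partial_z,\partial_z)$ is holomorphic in every isothermal coordinate $z$.

Again write $g_2$ for $\varphi^*g_2$ on $S=\Sigma_1\setminus P_1$. Let $h$ be the metric on $S$ that is conformal to $g_1+g_2$ and has the same area element as $g_1$. Let $\lambda\ge1$ and $1/\lambda$ be the eigenvalues of $h$ with respect to $g_1$. Then $\Omega=\{\lambda>1\}$ is exactly the set where $\varphi$ is not conformal.

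The graph of $\varphi$ has induced metric $g_1+g_2$. By fact 1 its inclusion in the product is harmonic, and hence so is the first component $\mathrm{id}:(S,g_1+g_2)\to(S,g_1)$. By fact 2, in an isothermal coordinate $z=x+iy$ for $g_1+g_2$, the function
$$Q=g_1(\partial_z,\partial_z)=\tfrac14\big[g_1(\partial_x,\partial_x)-g_1(\partial_y,\partial_y)-2i\,g_1(\partial_x,\partial_y)\big]$$
is holomorphic. It does not vanish on $\Omega$.

Near a point of $\Omega$, replace $z$ by a primitive of $\sqrt{-4Q}\,dz$. Then $Q=-\frac14$, so for some smooth $u>0$, with $s=\sinh u$ and $c=\cosh u$,
$$g_1=s^2dx^2+c^2dy^2,\qquad h=sc\,(dx^2+dy^2).$$
Thus $\coth u=\lambda$, so $u$ is well defined on all of $\Omega$. Formula (2) gives $\Delta_hu=-1$.

Since $g_1+g_2=m\,(dx^2+dy^2)$ for some $m>0$, we have
$$g_2=(m-s^2)\,dx^2+(m-c^2)\,dy^2 .$$
These two coefficients differ by $1$, so $(*)$ holds. Steps 2 and 3 now apply unchanged and show that $\Omega$ is empty. $\qquad\blacksquare$

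The conclusion of Theorem 2 is sharp. If $\varphi$ is conformal, both components of its graph are conformal, hence harmonic, so the graph is minimal. Möbius transformations of the round sphere give examples that are not isometries.
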